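\documentclass[11pt,a4paper]{amsart}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\hf}{\tfrac12}
\allowdisplaybreaks
\begin{document}

\title{Ellipses behind some Ramanujan formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ramanujan's series, change of variables, beta integral}


\subjclass[2020]{Primary 33C20}

\begin{abstract}
Guillera extended several Ramanujan series for $1/\pi$ to identities with a free parameter, by means of WZ-pairs certified by computer and Carlson's theorem. We show that all of them come from the elementary integral of a power of $1-x^2-y^2$ over the unit disc. Each identity corresponds to a way of sweeping the disc with real or complex ellipses. The proof uses no certificates, no Carlson's theorem and no hypergeometric summation beyond the binomial theorem, and it produces the value of each sum directly. We also treat Guillera's generators of second and third order, and show that the corresponding statement fails at the fourth order.
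\end{abstract}

\maketitle

\section*{Some ellipses}
Let $B$ be the beta function and put
\[
g(k)=\frac1{B(\hf,\hf+k)}=\frac{4^k}{\pi\binom{2k}{k}},\qquad\text{so that}\quad g(0)=\frac1\pi .
\]

\begin{theorem}
We have
\begin{align}
\sum_{n=0}^\infty(-1)^n\frac{(\hf)_n^2(\hf-k)_n}{n!^2(1+k)_n}(4n+1)&=2g(k),\label{f1}\\
\sum_{n=0}^\infty\frac1{4^n}\frac{(\hf)_n(\hf-k)_n(\hf+k)_n}{n!^2(1+k)_n}(6n+2k+1)&=4g(k),\label{f2}\\
\sum_{n=0}^\infty\frac{(-1)^n}{8^n}\frac{(\hf-k)_n(\hf+k)_n^2}{n!^2(1+k)_n}(6n+2k+1)&=2\sqrt2\,2^kg(k),\label{f3}\\
\sum_{n=0}^\infty\frac{(-1)^n}{4^n}\frac{(\hf)_n(\frac14-\frac k2)_n(\frac34-\frac k2)_n}{n!^2(1+k)_n}(20n+2k+3)&=8g(k),\label{f4}\\
\sum_{n=0}^\infty\frac1{9^n}\frac{(\hf+k)_n(\frac14-\frac k2)_n(\frac34-\frac k2)_n}{n!^2(1+k)_n}(8n+2k+1)&=2\sqrt3\,(\tfrac43)^kg(k),\label{f5}\\
\sum_{n=0}^\infty\frac1{16^n}\frac{(\hf)_n(\hf-k)_n(\hf+k)_n^2}{n!^2(1+k)_{2n}}\,\frac{R_6}{2n+k+1}&=16g(k),\label{f6}\\
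\sum_{n=0}^\infty\frac{(-1)^n}{48^n}\frac{(\hf-k)_n(\hf+k)_n(\hf+k)_{2n}}{n!^2(1+k)_{2n}}\,\frac{R_7}{2n+k+1}&=\frac{16}{\sqrt3}(\tfrac43)^kg(k),\label{f7}\\
\sum_{n=0}^\infty\frac1{16^n}\frac{(\hf+k)_{2n}^2}{n!^2(1+k)_{2n}}\,\frac{R_8}{2n+k+1}&=8\sqrt2\,2^kg(k),\label{f8}
\end{align}
where
\begin{align*}
R_6&=84n^2+56nk+52n+4k^2+12k+5,\\
R_7&=56n^2+36nk+34n+4k^2+8k+3,\\
R_8&=48n^2+32nk+32n+4k^2+8k+3.
\end{align*}
Formula \eqref{f1} holds for $\operatorname{Re}k>-1/4$, which is exactly where it converges. The others hold for every complex $k$; at the negative integers both sides are first divided by $\Gamma(1+k)$.
\end{theorem}

This contains the main result of Guillera's paper \cite{gen}. Formulas \eqref{f1}--\eqref{f5} sum his five generators of first order, and \eqref{f1}--\eqref{f7} are his two groups of formulas. For $k=0$, formulas \eqref{f1}--\eqref{f8} are all the entries of his Table 2, most of which go back to Ramanujan \cite{ramanujan}. His generators of higher order are dealt with in the last section. The sums for $1/\pi^2$ and the supplementary series listed in \cite{gen} are not derived there from the five generators, and we do not treat them.

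The proof in \cite{gen} follows that of Ekhad and Zeilberger \cite{ekhad} for \eqref{f1}. For each generator it needs a certificate, a growth bound in a complex half-plane in order to apply Carlson's theorem, and an evaluation of the constant; see also \cite{pairs}. Another route starts from summation theorems with several parameters, such as Dougall's, and specializes or accelerates them \cite{chu,au}; for \eqref{f1} and \eqref{f2} see \cite{adegoke} and its references. The methods of \cite{translation,wan} obtain Ramanujan's numerical series from algebraic transformations and Legendre's relation. Here we use a change of variables in a double integral, in the spirit of the evaluation of $\zeta(2)$ by Beukers, Calabi and Kolk \cite{bck}.

We write $\nu=k-\hf$ and, until the section on convergence, take $\nu>1$ real. Let $\langle\,\cdot\,\rangle$ denote the mean over $0\le\varphi\le2\pi$. For $a,b$ with positive real parts put
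\[
u=a\cos^2\varphi+b\sin^2\varphi,\qquad V(a,b)=\langle u^\nu\rangle .
\]

\begin{lemma}
Let $a,b,\delta$ be continuous complex functions of $t\in[0,1]$ with
\[
\delta^2=(1-a)(1-b),\qquad \delta(0)=0,\qquad \delta(1)=1,\qquad a(1)=b(1)=0 .
\]
Suppose that on $(0,1)$ they are smooth and that $\operatorname{Re}a$, $\operatorname{Re}b$ and $\delta$ are positive. For a function $f(a,b)$ write
\[
Lf=-\delta\left(\frac{a'}{1-a}\,\frac{\partial f}{\partial a}+\frac{b'}{1-b}\,\frac{\partial f}{\partial b}\right).
\]
Then $\int_0^1LV\,dt=1$.
\end{lemma}

\begin{proof}
On $(0,1)$ choose a smooth root $\alpha=\sqrt{1-a}$ and let $\beta=\delta/\alpha$. Put
\[
x=\alpha\cos\varphi,\qquad y=\beta\sin\varphi,\qquad\text{so that}\quad u=1-x^2-y^2 .
\]
The function $H(u)=(1-u^\nu)/(1-u)$ is holomorphic for $\operatorname{Re}u>0$ and continuous for $\operatorname{Re}u\ge0$. Since $H-(1-u)H'=\nu u^{\nu-1}$, we have
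\[
d\bigl(H(u)(x\,dy-y\,dx)\bigr)=2\nu u^{\nu-1}\,dx\wedge dy .
\]
In the variables $t,\varphi$ this reads
\[
\partial_t(\delta H)-\partial_\varphi\bigl((\alpha\beta'-\alpha'\beta)H\sin\varphi\cos\varphi\bigr)
=2\nu u^{\nu-1}(\alpha'\beta\cos^2\varphi+\alpha\beta'\sin^2\varphi).
\]
As $2\alpha'\beta=La$ and $2\alpha\beta'=Lb$, taking means gives $(\delta\langle H\rangle)'=LV$. Finally, $\delta\langle H\rangle$ equals $0$ at $t=0$ and $1$ at $t=1$.
\end{proof}

\textit{Observation 1}: When $\alpha$ and $\beta$ are real, the lemma is the evaluation
\[
\frac\nu\pi\iint_{x^2+y^2<1}(1-x^2-y^2)^{\nu-1}\,dx\,dy=1,
\]
with the disc swept by the ellipses of semi-axes $\alpha(t),\beta(t)$ and area $\pi\delta(t)$.

\medskip
To turn the lemma into a series we expand $V=r^\nu\sum_{n\ge0}c_nz^n$ in one of three ways:
\begin{alignat*}{3}
&\text{(A)}\quad r=a,&\qquad z&=1-\frac ba,&\qquad c_n&=\frac{(\hf-k)_n(\hf)_n}{n!^2};\\
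&\text{(B)}\quad r=\sqrt{ab},& z&=\frac12-\frac{a+b}{4r},& c_n&=\frac{(\hf-k)_n(\hf+k)_n}{n!^2};\\
&\text{(C)}\quad r=\frac{a+b}2,& z&=\Bigl(\frac{a-b}{a+b}\Bigr)^2,& c_n&=\frac{(\frac14-\frac k2)_n(\frac34-\frac k2)_n}{n!^2}.
\end{alignat*}
These are classical expansions of Laplace's integral for the Legendre function \cite[Ch.~XV]{ww}. In (A) and (C) we have $u=r(1-z\sin^2\varphi)$ and $u=r(1+\sqrt z\cos2\varphi)$. For $|z|<1$ it is enough to use the binomial theorem and $\langle\sin^{2n}\varphi\rangle=\langle\cos^{2n}2\varphi\rangle=(\hf)_n/n!$. In (B) we have $u=r(1-z)(1+\xi e^{2i\varphi})(1+\xi e^{-2i\varphi})$ with $\xi^2=z/(z-1)$. So for $|z|<\hf$ the binomial theorem and Pfaff's transformation \cite{bailey} give
\[
V=r^\nu(1-z)^\nu\,{}_2F_1\Bigl(-\nu,-\nu;1;\frac z{z-1}\Bigr)=r^\nu\,{}_2F_1(-\nu,\nu+1;1;z).
\]

TABLE 1 assigns to each of \eqref{f1}--\eqref{f7} an expansion and a path of the form
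\[
r=\rho(1-t),\qquad z=z_0\,t^p(1-t)^q .
\]
The column $\delta$ is checked from
\[
(1-a)(1-b)=(1-r)^2+4rz\ \text{ in (B)},\qquad (1-a)(1-b)=(1-r)^2-r^2z\ \text{ in (C)}.
\]
This is immediate in the first three rows. In the other four it amounts to
\begin{equation}\label{squares}
4t^2+t(1-t)^2=t(1+t)^2,\qquad (1+3t)^2-(1-t)^3=t(3+t)^2 .
\end{equation}
For $0<t<1$ the numbers $a,b$ are distinct, and are either positive or complex conjugates with positive real part. So the lemma applies.

Now put
\[
w=\frac t{1-t},\qquad \lambda=\sqrt t\,\frac{Lr}r,\qquad \mu=\sqrt t\,\frac{Lz}z .
\]
We shall find in every case that $\lambda=w+P(t)$ and $\mu=qw+Q(t)$, where $P$ and $Q$ have degree at most one. By the chain rule,
\[
LV=t^{-1/2}\sum_{n=0}^\infty c_nr^\nu z^n\bigl((\nu+qn)w+\nu P(t)+nQ(t)\bigr).
\]
We may integrate term by term, because $\sum(n+1)|c_nz_0^n|$ converges: in the first row $c_n=O(n^{-\nu-3/2})$, and in the others $|z_0|\le1/4$. The weight $t^{pn-1/2}(1-t)^{\nu+qn}$ has integral $B(pn+\hf,\nu+qn+1)$. With respect to it, the mean of $(\nu+qn)w$ is $pn+\hf$ and the mean of $t$ is $\tau=(pn+\hf)/((p+q)n+k+1)$. The lemma therefore becomes
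\begin{equation}\label{master}
\sum_{n=0}^\infty c_nz_0^n\,\frac{(\hf)_{pn}(\hf+k)_{qn}}{(1+k)_{(p+q)n}}\,\ell_n=\rho^{-\nu}g(k),
\qquad \ell_n=pn+\hf+\nu P(\tau)+nQ(\tau).
\end{equation}
It remains to compute $\lambda$ and $\mu$. The results are collected in TABLE 2.

\section*{First group of formulas}
In the first row $a=1-t$, $b=1-t^2$ and $\delta=t^{3/2}$, so $La=\sqrt t$ and $Lb=2\sqrt t$. Hence $\lambda=w$, $\mu=1$ and $\ell_n=2n+\hf$, and \eqref{master} is formula \eqref{f1}.

For the other rows we use the rules
\[
L(a+b)=2\delta',\qquad \frac{L(ab)}{ab}=2\delta'-\delta\,\frac{(ab)'}{ab}.
\]
The first is the logarithmic derivative of $\delta^2=(1-a)(1-b)$. The second follows from it, because $La/a=La-\delta a'/a$ and likewise for $b$. Write $\sigma=\sqrt t\,\delta'/r$. In case (B), where $ab=r^2$ and $a+b=2r(1-2z)$, the rules give
\begin{equation}\label{ruleB}
\lambda=\sqrt t\,\Bigl(\delta'+\frac\delta{1-t}\Bigr),\qquad \mu=\frac{\lambda-\sigma}{2z}-\lambda .
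\end{equation}
Using $1/(1-t)=1+w$, we obtain
\begin{alignat*}{4}
&\text{row 2:}\quad&\lambda&=w+\hf,&\quad\sigma&=\tfrac{1+w}2,&\quad\mu&=(1+w)-\lambda=\hf;\\
&\text{row 3:}&\lambda&=w+\hf,&\sigma&=1+w,&\mu&=2(1+w)-\lambda=w+\tfrac32;\\
&\text{row 6:}&\lambda&=w+\tfrac{1+t}4,\quad&\sigma&=w+\tfrac14,\quad&\mu&=2(1+w)-\lambda=w+\tfrac{7-t}4 .
\end{alignat*}
Thus $\ell_n=(6n+2k+1)/4$ in rows 2 and 3, while in row 6
\[
\ell_n=\frac{11n+\nu+2}4+\frac{(\nu-n)(2n+1)}{8(2n+k+1)}=\frac{R_6}{16(2n+k+1)} .
\]
This proves \eqref{f2}, \eqref{f3} and \eqref{f6}.

\section*{Second group of formulas}
In case (C) we have $Lr=\delta'$. Write $a=r+v$ and $b=r-v$, so that $v^2=r^2z$. The definition of $L$ gives $\delta Lv=-(1-r)v'-vr'$, and therefore
\[
\lambda=\sigma,\qquad \mu=\frac{\sqrt t}\delta\Bigl(\frac2{1-t}-(1-r)\frac{z'}z\Bigr)-2\lambda .
\]
We obtain
\begin{alignat*}{3}
&\text{row 4:}\quad&\lambda&=w+\tfrac14,&\qquad\mu&=2(1+w)-2\lambda=\tfrac32;\\
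&\text{row 5:}&\lambda&=w+\hf,&\mu&=3(1+w)-2\lambda=w+2 .
\end{alignat*}
So $\ell_n=(20n+2k+3)/8$ and $\ell_n=(8n+2k+1)/4$, which proves \eqref{f4} and \eqref{f5}.

Row 7 is of type (B), and \eqref{ruleB} gives
\[
\lambda=w+\tfrac{3+t}8,\qquad \sigma=w+\hf,\qquad \mu=3(1+w)-\lambda=2w+\tfrac{21-t}8 .
\]
Formula \eqref{f7} follows, since
\[
\ell_n=\frac{21n+3\nu+4}8+\frac{\nu-n}{16(2n+k+1)}=\frac{3R_7}{32(2n+k+1)} .
\]

\textit{Observation 2}: The paths can be read off from the series. In \eqref{f5}, for instance, we recognize the coefficients (C). The remaining factor $9^{-n}(\hf+k)_n/(1+k)_n$ is a beta moment of $z=(1-t)/9$, and the factor $(4/3)^k$ indicates $\rho=3/4$. The one coincidence behind the formula is the perfect square in \eqref{squares}.

\section*{One more series}
Formula \eqref{f8} appears in \cite{gen} only for $k=0$. Euler's transformation \cite{bailey},
\[
{}_2F_1\bigl(-\tfrac\nu2,\tfrac{1-\nu}2;1;z\bigr)=(1-z)^{\nu+1/2}\,{}_2F_1\bigl(\tfrac{\nu+2}2,\tfrac{\nu+1}2;1;z\bigr),
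\]
turns (C) into
\[
V=h^\nu\sqrt{1-z}\,\sum_{n=0}^\infty\frac{(\nu+1)_{2n}}{4^nn!^2}z^n,\qquad
\frac2h=\frac1a+\frac1b,\qquad \frac{2\sqrt z}h=\frac1a-\frac1b .
\]
We apply the lemma to $a=(1-t)/(3-t)$ and $b=(1-t)/(1+t)$. Along this path $h=\sqrt z=(1-t)/2$ and $\delta=\sqrt{t/(1-z)}$. From $La=\delta/(3-t)$ and $Lb=\delta/(t+t^2)$ we get
\[
\frac{Lh}h=\frac\delta t\Bigl(w+\frac{1+t}4\Bigr),\qquad
\frac{Lz}z=\frac\delta t\Bigl(2w+\frac{3+t}2\Bigr),\qquad
\frac{L\sqrt{1-z}}{\sqrt{1-z}}=\frac\delta t\cdot\frac{t-1}4 .
\]
Since $\delta\sqrt{1-z}/t=t^{-1/2}$, the integration is the same as in \eqref{master}, with $\rho=\hf$, $z_0=\frac14$, $p=0$, $q=2$ and now
\[
\ell_n=\frac{6n+\nu+1}4+\frac{2n+\nu+1}{8(2n+k+1)}=\frac{R_8}{16(2n+k+1)} .
\]
This is \eqref{f8}.

\section*{Range of convergence}
So far $k>3/2$. Divide each formula by $\Gamma(1+k)$, which makes every term and the right side entire in $k$. In \eqref{f2}--\eqref{f8}, leaving aside the polynomial factor, the quotient of consecutive terms tends locally uniformly to a constant of modulus at most $1/4$. So these sums are entire.

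In \eqref{f1} the $n$th term becomes, locally uniformly in $k$,
\[
(-1)^nn^{-2k-1/2}\left(\frac4{\pi\,\Gamma(\hf-k)}+O\Bigl(\frac1n\Bigr)\right).
\]
For $\operatorname{Re}k\le-1/4$ it does not tend to zero. For $\operatorname{Re}k>-1/4$, grouping the terms in pairs shows that the series converges to a holomorphic function. The identity theorem for holomorphic functions completes the proof of the theorem. \qed

\section*{Generators of higher order}
For each of the rows 1--5 let
\[
G_1(n,k)=\rho^\nu c_nz_0^n\,B(pn+\hf,\nu+qn+1)\,\ell_n ,
\]
where $k$ is real and is not one of the poles $-\hf,-\frac32,\dots$. The theorem says that $\sum_nG_1(n,k)=1$, with $k>-1/4$ in row 1. The generators of \cite{gen}, with $(-1)^k$ read as $\cos\pi k$, are these functions multiplied by $2/\pi$, $4/\pi$, $2\sqrt2/\pi$, $8/\pi$ and $2\sqrt3/\pi$ respectively. This is seen from
\[
\frac{\cos\pi k}{\binom{n-1/2}k}=\pi g(k)\frac{(\hf-k)_n}{(\hf)_n},\qquad
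\binom{2n+2k}{n+k}=\frac{4^{n+k}}{\pi g(k)}\,\frac{(\hf+k)_n}{(1+k)_n}.
\]

Guillera's next generator is $G_2(n,k)=F_1(n+1,n+k)+G_1(n,n+k)$, where $F_1$ is determined by
\[
F_1(0,k)=0,\qquad F_1(n+1,k)-F_1(n,k)=G_1(n,k+1)-G_1(n,k).
\]
Repeating the construction gives $G_3,G_4,\dots$. We need no formula for $F_1$. If $T(N,k)=\sum_{n<N}G_1(n,k)$, then $F_1(n,k)=T(n,k+1)-T(n,k)$, and so $G_2(n,k)=T(n+1,k+n+1)-T(n,k+n)$. By induction on $m\ge1$, for large $N$,
\[
\sum_{n<N}G_{m+1}(n,k)=T(N,k+mN)=1-E_N,\qquad E_N=\sum_{n\ge N}G_1(n,k+mN).
\]
We check that $E_N\to0$ for $m=1,2$, which proves that in all five cases
\[
\sum_{n=0}^\infty G_2(n,k)=\sum_{n=0}^\infty G_3(n,k)=1 .
\]

Now $\nu=k+mN-\hf$ and $n\ge N$, so $\ell_n=O(n)$. By Stirling's formula, the quantities
\[
2^{-\nu}\max_{s\ge0}\left|\binom\nu s\right|,\qquad \frac{(\hf)_n}{n!},\qquad 2^{-n-\nu}\binom{n+\nu}n,\qquad B(\hf,\nu+1)
\]
are $O(N^{-1/2})$, where $s$ runs over the integers. In rows 2--5, $|G_1(n,k+mN)|$ is at most $2^\nu4^{-n}\ell_n$ times the first, the last, and one of the two middle quantities. Hence $E_N=O(2^\nu4^{-N}N^{-1/2})\to0$.

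In row 1 the term is $O\bigl(2^\nu(n+\hf)B(n+\hf,\nu+1)\bigr)=O\bigl(2^\nu\nu B(n+\frac32,\nu)\bigr)$. Summing under the beta integral gives $E_N=O\bigl(2^\nu\nu B(N+\frac32,\nu-1)\bigr)$. This bound is $(1/2)^{N+o(N)}$ for $m=1$ and $(16/27)^{N+o(N)}$ for $m=2$.

\medskip
\textit{Observation 3}: It is remarked in \cite{gen} that the generators of all orders have the same sum, but this cannot hold without restriction. Take row 2 with $k=\hf$ and $m=3$, so that $\nu=3N$. The terms of $E_N$ alternate in sign, and the modulus of each is at most $\frac{N}{2(N+1)}\cdot\frac{6N+4}{6N+1}<\hf$ times that of the preceding one. The first has modulus $\binom{3N}N4^{-N}e^{o(N)}=(27/16)^{N+o(N)}$. Hence $\sum_nG_4(n,\hf)$ diverges.

\section*{Table 1}

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
Row & Expansion & $\rho$ & $z$ & $\delta/\sqrt t$\\ \hline
1 & (A) & $1$ & $-t$ & $t$\\ \hline
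2 & (B) & $1$ & $t/4$ & $1$\\ \hline
3 & (B) & $1/2$ & $-(1-t)/8$ & $1$\\ \hline
4 & (C) & $1$ & $-t/4$ & $(1+t)/2$\\ \hline
5 & (C) & $3/4$ & $(1-t)/9$ & $(3+t)/4$\\ \hline
6 & (B) & $1$ & $t(1-t)/16$ & $(1+t)/2$\\ \hline
7 & (B) & $3/4$ & $-(1-t)^2/48$ & $(3+t)/4$\\ \hline
\end{tabular}
\end{center}

\section*{Table 2}

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Row & $P$ & $Q$ & $\ell_n$\\ \hline
1 & $0$ & $1$ & $(4n+1)/2$\\ \hline
2 & $1/2$ & $1/2$ & $(6n+2k+1)/4$\\ \hline
3 & $1/2$ & $3/2$ & $(6n+2k+1)/4$\\ \hline
4 & $1/4$ & $3/2$ & $(20n+2k+3)/8$\\ \hline
5 & $1/2$ & $2$ & $(8n+2k+1)/4$\\ \hline
6 & $(1+t)/4$ & $(7-t)/4$ & $R_6/(16(2n+k+1))$\\ \hline
7 & $(3+t)/8$ & $(21-t)/8$ & $3R_7/(32(2n+k+1))$\\ \hline
\end{tabular}
\end{center}

\end{document}
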